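# Instance-optimal robust aggregation of subset posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample of size $n$ is split into $m$ subsets, and an adversary replaces $k$ of the subset posteriors. The median posterior of Minsker, Srivastava, Lin and Dunson survives this, but contracts only at the rate $\varepsilon_{n/m}$ of one subset. We combine the same subset posteriors so as to obtain the rate $\varepsilon_n+\sqrt{k/n}$ in Hellinger distance and $\varepsilon_n+k/\sqrt{mn}$ in total variation. This holds in every dominated model, for every $m\le n$, under a prior mass condition alone. Both rates follow from one contraction theorem, which has a matching lower bound for each pair of distributions. In regular parametric models the same rule satisfies an efficient Bernstein–von Mises theorem when $k=o(\sqrt m)$, and no rule can tolerate more.

## 1. The problem and previous results

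Let $\{P_\theta:\theta\in\Theta\}$ have jointly measurable densities $p_\theta$ with respect to a σ-finite measure, and let $\Pi$ be a prior. The data $X_1,\dots,X_n$ are i.i.d. from $P_0$, whose density $p_0$ need not belong to the model. We write $h^2(P,P')=1-\int\sqrt{pp'}$, $\mathrm{TV}(P,P')=\frac12\int|p-p'|$ and $Pg=\int g\,dP$.

Let $n=ml$ and split the data into blocks $Y_1,\dots,Y_m$ of size $l$. Put $Q_\theta=P_\theta^{\otimes l}$ and $Q_0=P_0^{\otimes l}$, with densities $q_\theta$ and $q_0$. Machine $j$ reports the density of its subset posterior with respect to $\Pi$, namely $f_j(\theta)\propto q_\theta(Y_j)$. Normalization is not needed.

An adversary sees all the data and then replaces at most $k$ reports by arbitrary measurable functions $\Theta\to[0,\infty)$. This covers $k$ outliers, and also $k$ entirely corrupted blocks. We assume $k\le\kappa m$ for a fixed $\kappa<1/2$. The case $m=n$ is ordinary adversarial contamination.

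Write $\varepsilon_N$ for the usual contraction rate at sample size $N$ [8]. The best results I know of are the following.

* **Medians of subset posteriors.** The M-posterior [1, Corollaries 3.2 and 3.9] is within $C\varepsilon_{n/m}$ of the truth with probability $1-e^{-cm}$, under entropy, sieve and prior mass conditions. Its Bernstein–von Mises (BvM) theorem assumes fixed $m$ and no corruption, and is centered at an estimator from one subset. The variational version [2] has the same rate. A min–max median variant for variational Bayes is given in [3].
* **Median-of-means likelihoods.** Minsker and Yao [4] treat smooth compact parametric models. Their contraction radius is larger than $(k/\sqrt{mn})^{1/2}$. Their BvM theorem assumes no corruption and $m=o(\sqrt n)$.
* **Posteriors built from robust tests.** The methods of Baraud and Birgé [5], Baraud [6], and Khribch and Alquier [7] use the individual observations. They give the Hellinger rate $\varepsilon_n+\sqrt\eta$, where $\eta$ is the contaminated fraction of observations. For $k$ corrupted blocks this is $\varepsilon_n+\sqrt{k/m}$. The BvM theorem in [5] concerns uncontaminated data.
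* **Point estimation from untrusted batches.** Qiao and Valiant [9] showed that the total variation cost of corruption on a finite alphabet is $k/\sqrt{mn}$. Jain and Orlitsky [10] obtained this up to a factor $\sqrt{\log(m/k)}$ for Yatracos classes of finite VC dimension. For $l=1$, Chen, Gao and Ren [11] give a general theory in total variation.

**The M-posterior itself cannot reach the full-sample rate.** Take $P_\theta=N(\theta,I_d)$, $P_0=\Pi=N(0,I_d)$, $k=0$ and $C\log(2m)\le d\le l$. With high probability, every block mean has squared norm at least $d/(2l)$. Each subset posterior, including the powered version in [1], then gives mass at least $1/2$ to $\{\|\theta\|^2\ge d/(8l)\}$. So does every mixture of them, and the M-posterior is such a mixture. Its squared Hellinger error is therefore at least of order $dm/n$. Corollary 2 below gives $O(d\log n/n)$.

## 2. The rule and the new results

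Set
$$\gamma=\tfrac12-\kappa,\qquad \alpha=(2e)^{-2/\gamma},\qquad L=16/(\alpha\gamma).$$
Unless stated otherwise, $c,C>0$ depend only on $\kappa$. The rule has two parameters, $\tau\in[0,1]$ and $A\in[0,m]$. The second matters only for the BvM theorem.

### Comparing two distributions

For block laws $Q,Q'$, put $\nu=(Q+Q')/2$ and $a=(q'-q)/(q'+q)$, with $0/0=0$. Then $\int a_+\,d\nu=\int a_-\,d\nu=\mathrm{TV}(Q,Q')/2$.

If $\mathrm{TV}(Q,Q')\le2\tau$, set $c_+=c_-=0$. Otherwise let $c_\pm$ be the largest solutions in $[0,1]$ of
$$\int(\pm a-c_\pm)_+\,d\nu=\tau .$$
Define
$$\psi(z)=\max\{-c_-,\min(z,c_+)\},\qquad b=\psi(a),\qquad w=c_++c_-,\qquad V_\tau(Q,Q')=\int b^2\,d\nu .$$
The measures $(1\mp b)\nu$ form Huber's least favorable pair for total variation neighborhoods [12]; see [13] for recent work on this testing problem. Our discrepancy is
$$\mathcal D_\tau(P,P')=mV_\tau(P^{\otimes l},P'^{\otimes l})+\big(nh^2(P,P')-2Lm\big)_+ .$$

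### The aggregate

For $\theta,\theta'\in\Theta$, take $\psi$ from the pair $(Q_\theta,Q_{\theta'})$ and let $h=h(P_\theta,P_{\theta'})$. Put
$$a_j=\frac{f_j(\theta')-f_j(\theta)}{f_j(\theta')+f_j(\theta)},\qquad T(\theta,\theta')=2\sum_{j=1}^m\psi(a_j),$$
$$W(\theta,\theta')=\begin{cases}T(\theta,\theta')& nh^2\le A\quad\text{(local pairs)},\\ T(\theta,\theta')/64& A<nh^2\le Lm\quad\text{(intermediate pairs)},\\ \frac{\gamma}{32}\,nh^2\,\operatorname{sgn}\sum_j\operatorname{sgn}a_j& nh^2>Lm\quad\text{(far pairs)}.\end{cases}$$
The function $W$ is measurable and bounded, and $W(\theta,\theta')=-W(\theta',\theta)$. Define
$$\widehat\Pi(d\theta)\propto\frac{\Pi(d\theta)}{Z(\theta)},\qquad Z(\theta)=\int e^{W(\theta,\theta')}\,\Pi(d\theta'). \tag{1}$$

If $W$ were the full log-likelihood ratio, (1) would be Bayes' formula. The form (1), with a different statistic, is due to [7]; see also [6, 14]. The unclipped statistic $a$ is used in [15]. The vote for far pairs follows median-of-means tournaments [16], and tempering to avoid entropy conditions goes back to [17].

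### Results

Write $\mathcal D(\theta)=\mathcal D_\tau(P_\theta,P_0)$ and $k_*=(k-m\tau)_+$. For $\varepsilon>0$, let
$$B=\{\theta:\mathrm{KL}(P_0\|P_\theta)\le\varepsilon^2\}.$$
If $l\varepsilon^2\le\alpha/8$, one may instead use the larger set $B=\{\theta:h(P_0,P_\theta)\le\varepsilon\}$.

**Theorem 1 (contraction).** *Suppose $\Pi(B)>0$. For every adversary and every $t\ge1$, with probability at least $1-e^{-t}-2e^{-m}$,*
$$\log\int e^{c\mathcal D}\,d\widehat\Pi\le C(n\varepsilon^2+A+k_*+t)+2\log\frac{\int e^{-c\mathcal D}\,d\Pi}{\Pi(B)} .$$

**Corollary 2 (full-sample rates).** *Suppose $\Pi(B)\ge e^{-n\varepsilon^2}$, and let $\bar\varepsilon=\varepsilon+\sqrt{(A+t)/n}$. With the same probability:*

*(a) If $\tau\le k/m$, and in particular for the choice $\tau=0$, which does not use $k$,*
$$\Big(\int h^2(P_\theta,P_0)\,d\widehat\Pi\Big)^{1/2}\le C\Big(\bar\varepsilon+\sqrt{k/n}\Big).$$

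*(b) If $\tau=k/m$, then also*
$$\Big(\int\mathrm{TV}^2(P_\theta,P_0)\,d\widehat\Pi\Big)^{1/2}\le C\Big(\bar\varepsilon+\frac{k}{\sqrt{mn}}\Big).$$

Both corruption terms are unimprovable in general (Section 5).

The left side of (a) is a Wasserstein distance to the point mass at the truth, and it dominates the distance in [1, Corollary 3.2]. The hypotheses there force $m/n\le\varepsilon_{n/m}^2$. Taking $t=m$ and $A=0$ thus recovers that bound, without its entropy, sieve or second-moment conditions. Moreover, (a) shows that splitting costs nothing in rate while $k\lesssim n\varepsilon_n^2$, however large $m$ is.

**Theorem 3 (optimality for every pair).** *Let $\tau=k/m$ and $h^2(P,P')\le1/2$. Suppose an adversary may replace $2k$ blocks. Then every test of $P$ against $P'$, even one that sees the raw blocks, has worst-case error probabilities summing to at least*
$$\tfrac18\exp\{-C\mathcal D_\tau(P,P')\}.$$

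To compare the two theorems, take $\tau=k/m$, $\Pi(B)\ge e^{-n\varepsilon^2}$ and $n\varepsilon^2+A\le t\le m$. By Theorem 1, with probability at least $1-3e^{-t}$, the aggregate gives mass at least $1-e^{-t}$ to $\{\mathcal D\le Ct\}$. By Theorem 3, no point of this set with $h^2\le1/2$ can be distinguished from $P_0$ with error below $e^{-C't}$. This is the sense in which the rule is instance-optimal: in each model and for any loss, up to a constant in the confidence exponent and a factor 2 in $k$.

Theorem 1 also gives sharp rates that follow from neither part of Corollary 2.

**Corollary 4 (smooth densities).** *Fix $\beta>0$ and $M>1$. Let $\mathcal F$ consist of the densities on $[0,1]^d$ with $\|p\|_{C^\beta}\le M$ and $p\ge1/M$. For $m\ge2$, the minimax $L_2$ rate over $\mathcal F$, at constant confidence and with $k$ corrupted blocks, is*
$$n^{-\beta/(2\beta+d)}+\frac{k}{\sqrt{mn}}+\Big(\frac kn\Big)^{(2\beta+d)/(2\beta+2d)} .$$
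*It is attained by $\widehat\Pi$ for a suitable prior. Constants depend on $\kappa,\beta,d,M$.*

For $m=n$ the middle term is redundant, and the rate is the known one for contaminated density estimation [18].

**Theorem 5 (BvM and its exact threshold).** *Let $\Theta\subset\mathbb R^d$ and $P_0=P_{\theta_0}$, with $\theta_0$ an interior point. Assume:*

* *the model is differentiable in quadratic mean at $\theta_0$, with score $\dot\ell$ and nonsingular information $I$;*
* *$\inf_{\|\theta-\theta_0\|>r}h(P_\theta,P_0)>0$ for every $r>0$;*
* *near $\theta_0$, the prior has a Lebesgue density $\pi$ that is continuous and positive at $\theta_0$.*

*Let $m\to\infty$ at any rate. Let $\Delta_n=n^{-1/2}\sum_iI^{-1}\dot\ell(X_i)$, computed from the uncorrupted sample.*

*(a) If $k/m\le\tau=o(m^{-1/2})$, $A\to\infty$ and $A=o(m)$, then for every sequence of adversaries*
$$\mathrm{TV}\Big(\widehat\Pi,\ N\big(\theta_0+\Delta_n/\sqrt n,\,(nI)^{-1}\big)\Big)\to0\quad\text{in probability}. \tag{2}$$

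*(b) If $\limsup k/\sqrt m>0$, no procedure satisfies (2) for every sequence of adversaries, even with access to the raw blocks.*

The Gaussian in (2) is the classical limit of the uncorrupted full-data posterior. For $m=n$, the threshold is the $\sqrt n$ scale familiar from infinitesimal robustness of point estimators [19].

To my knowledge, Theorems 1 and 5, Corollary 2, and Corollary 4 for $m<n$ are new. Theorem 3 is a coupling argument based on Huber's pair. Proposition 9 replaces knowledge of $k$ by knowledge of the rate.

These results are statistical. The rule needs unnormalized subset densities rather than only draws, and it involves a nested integral. I claim no efficient algorithm, and the constants are large.

## 3. Two lemmas on pairs

**Lemma 6.** *Let $V=V_\tau(Q,Q')$, and write $\operatorname{osc}\phi=\sup\phi-\inf\phi$.*

*(i) We have $\int b\,d\nu=0$, $\int|a-b|\,d\nu\le2\tau$ and $\int(a-b)b\,d\nu=\tau w$. Also $Q'b=-Qb=V+\tau w$ and $V\le2h^2(Q,Q')$.*

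*(ii) For bounded $\phi$, $\ |Q'\phi-Q\phi|\le2\sqrt{V\,\nu\phi^2}+2\tau\operatorname{osc}\phi$.*

*(iii) For any third law $Q_0$, with $\delta=\|\sqrt{q_0}-\sqrt{q'}\|_2$,*
$$Q_0b\ge V/2+\tau w-5\delta^2,\qquad Q_0b^2\le4V+2\delta^2,\qquad V_\tau(Q,Q_0)\le6V+7\delta^2 .$$

*Proof.* (i) The positive and negative parts of $a-b$ each have $\nu$-integral $\min\{\tau,\mathrm{TV}(Q,Q')/2\}$. On their supports, $b$ equals $c_+$ and $-c_-$ respectively. This gives the first three claims. The next follows from $Q'=(1+a)\nu$ and $Q=(1-a)\nu$. Finally,
$$h^2(Q,Q')=\int\big(1-\sqrt{1-a^2}\big)\,d\nu\ge\tfrac12\int a^2\,d\nu\ge V/2 .$$

(ii) Write $Q'\phi-Q\phi=2\int b\phi\,d\nu+2\int(a-b)\phi\,d\nu$. Apply Cauchy–Schwarz to the first term. In the second, $a-b$ has mean zero and its positive part has integral at most $\tau$.

(iii) Since $|b|\le1$ and $Q'b^2\le2V$, we have $\|b\sqrt{q_0}\|_2\le\sqrt{2V}+\delta$. This gives the second inequality. The first follows from (i) and
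$$|Q_0b-Q'b|\le\delta\,\|b(\sqrt{q_0}+\sqrt{q'})\|_2\le2\delta\sqrt{2V}+\delta^2\le V/2+5\delta^2 .$$
Put $\tilde V=V_\tau(Q,Q_0)$, and apply (ii) to the pair $(Q,Q_0)$ with $\phi=b$. This gives
$$\tfrac32V-5\delta^2\le Q_0b-Qb-2\tau w\le2\sqrt{\tilde V(3V+\delta^2)}\le4\tilde V+\tfrac14(3V+\delta^2).$$
Hence $V\le6\tilde V+7\delta^2$. The laws $Q'$ and $Q_0$ were arbitrary, so we may exchange them. ∎

Since $h^2(P^{\otimes l},P'^{\otimes l})\le lh^2(P,P')$, part (i) gives
$$\mathcal D_\tau(P,P')\le3nh^2(P,P'). \tag{3}$$

**Lemma 7.** *Let $D=\mathcal D_\tau(P,P')$. If $g$ is bounded and $Pg^2,P'g^2\le\sigma^2$, then*
$$\int|g|\,|p-p'|\le C\Big[\sigma\Big(\sqrt{D/n}+\frac{\tau}{\sqrt l}\Big)+\|g\|_\infty\frac\tau l\Big]. \tag{4}$$
*In particular,*
$$n\,\mathrm{TV}^2(P,P')\le C(D+m\tau^2),\qquad nh^2(P,P')\le C(D+m\tau). \tag{5}$$

*Proof.* Call the left side of (4) $\mu$, and assume $\mu>0$. Let $Q,Q'$ be the block laws and $V=V_\tau(Q,Q')$. Note that $V/l\le D/n$.

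First suppose $4\sqrt V+80\tau>1/2$. Then $l^{-1/2}\le C(\sqrt{D/n}+\tau/\sqrt l)$. Cauchy–Schwarz gives $\mu\le2\sqrt2\,\sigma h(P,P')$, and the definition of $D$ gives $h(P,P')\le\sqrt{D/n}+\sqrt{2L/l}$. So (4) holds.

Now suppose $4\sqrt V+80\tau\le1/2$. Replace $g$ by $|g|\operatorname{sgn}(p-p')$, so that $\mu=Pg-P'g$. Put
$$\bar g=g-P'g,\qquad \omega=\frac1{10(\|g\|_\infty+\sqrt l\,\sigma+l\mu)},\qquad z=Pe^{i\omega\bar g},\qquad z'=P'e^{i\omega\bar g}.$$
We use $|e^{ix}-1-ix|\le x^2/2$. Since $z-z'=e^{-i\omega P'g}\int e^{i\omega g}(p-p')$ and $\int g^2|p-p'|\le\|g\|_\infty\mu$,
$$z-z'=i\omega\mu(1+e_1),\qquad |e_1|\le\tfrac32\omega\|g\|_\infty\le0.15 .$$
Both $z$ and $z'$ lie in the unit disc, within $\omega\mu+2\omega^2\sigma^2$ of 1. Factoring a difference of powers gives
$$z^l-z'^l=l(z-z')(1+e_2),\qquad |e_2|\le l(\omega\mu+2\omega^2\sigma^2)\le0.12 .$$

Let $\phi=\sin\big(\omega\sum_{i\le l}\bar g(x_i)\big)$. Then
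$$Q\phi-Q'\phi=\operatorname{Im}(z^l-z'^l)\ge l\omega\mu/2,\qquad \nu\phi^2\le\omega^2(l\sigma^2+l^2\mu^2).$$
Lemma 6(ii) now yields
$$l\mu\le4\sqrt V(\sqrt l\,\sigma+l\mu)+80\tau(\|g\|_\infty+\sqrt l\,\sigma+l\mu).$$
The terms in $l\mu$ on the right total at most $l\mu/2$. Absorbing them proves (4).

For the first bound in (5), take $g=1$. For the second, take $g=(p-p')/(p+p')$. Then $\|g\|_\infty\le1$, one can take $\sigma^2=\mu$, and $\mu\ge2h^2(P,P')$. ∎

## 4. Contraction

We use the following union bound. If $m$ independent events each have probability at most $p$, then at least $s$ of them occur with probability at most $2^mp^s$.

Put $y=(1+l\varepsilon^2)/\alpha$. Call block $j$ *bad for* $\theta'\in B$ if $q_{\theta'}(Y_j)<e^{-y}q_0(Y_j)$. For either choice of $B$, this has probability at most $\alpha$:

* For the Kullback–Leibler ball, $Q_0(\log(q_0/q_{\theta'}))_-\le Q_0(q_{\theta'}/q_0)\le1$. Hence $Q_0(\log(q_0/q_{\theta'}))_+\le l\varepsilon^2+1$, and Markov's inequality applies.
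* For the Hellinger ball, $q_0\le4(\sqrt{q_0}-\sqrt{q_{\theta'}})^2$ on the bad event. Its probability is therefore at most $8l\varepsilon^2\le\alpha$.

Call $\theta'$ *typical* if fewer than $\gamma m/2$ blocks are bad for it. This depends only on the uncorrupted data. Let $B^*$ be the set of typical points of $B$. The union bound, followed by Fubini and Markov's inequality, gives
$$\Pr(\theta'\notin B^*)\le2^m\alpha^{\gamma m/2}=e^{-m},\qquad \Pr\{\Pi(B^*)<\Pi(B)/2\}\le2e^{-m}. \tag{6}$$

**Lemma 8.** *For all $\theta\in\Theta$ and $\theta'\in B$,*
$$\Big(\mathbb E\big[\mathbf 1\{\theta'\in B^*\}\,e^{-2W(\theta,\theta')}\big]\Big)^{1/2}\le2\exp\{C(n\varepsilon^2+k_*+A)-2c\mathcal D(\theta)\}.$$
*The term $A$ is needed only for local pairs.*

*Proof.* Put $h=h(P_\theta,P_{\theta'})$ and $h_0=h(P_\theta,P_0)$, so that $|h-h_0|\le\varepsilon$.

*Local and intermediate pairs.* Apply Lemma 6 to $(Q_\theta,Q_{\theta'})$ and $Q_0$, for which $m\delta^2\le2n\varepsilon^2$. Since $nh_0^2\le2Lm+2n\varepsilon^2$, part (iii) gives
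$$\mathcal D(\theta)\le6mV+16n\varepsilon^2. \tag{7}$$
Whatever the adversary does, $\sum_j\psi(a_j)\ge\sum_jb(Y_j)-kw$. We have $e^x\le1+x+Kx^2$, with $K=1$ for $|x|\le1$ and $K=4$ for $|x|\le4$. Independence and Lemma 6(iii) therefore give
$$\log\mathbb E\,e^{-\lambda\sum_j\psi(a_j)}\le2\lambda k_*-\lambda m(V/2-5\delta^2)+K\lambda^2m(4V+2\delta^2).$$
Here we used $(k-m\tau)w\le2k_*$: the extra drift $\tau w$ per block pays for $m\tau$ corruptions.

For an intermediate pair, take $\lambda=1/16$ and $K=1$. The right side is at most $C(k_*+n\varepsilon^2)-mV/64$. For a local pair, take $\lambda=K=4$. Then $mV\le2A$, so the right side is at most $C(k_*+n\varepsilon^2+A)-mV$. In both cases (7) finishes the proof.

*Far pairs.* Suppose $\theta'$ is typical and the vote $\operatorname{sgn}\sum_j\operatorname{sgn}a_j$ is not $+1$. Then at least $m/2$ reports have $a_j\le0$. At least $\gamma m$ of these are honest, and at least $\gamma m/2$ of those come from blocks that are not bad. Each such block satisfies $q_\theta(Y_j)\ge e^{-y}q_0(Y_j)$.

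For a fixed block, Markov's inequality for $\sqrt{q_\theta/q_0}$ bounds the probability of this last event by $e^{y/2-lh_0^2}$. So the probability that $\theta'$ is typical and the vote is not $+1$ is at most
$$\exp\Big(m+\frac{\gamma my}4-\frac{\gamma nh_0^2}2\Big)\le\exp\Big(\frac{2m}\alpha+Cn\varepsilon^2-\frac{\gamma nh^2}4\Big)\le\exp\Big(Cn\varepsilon^2-\frac{\gamma nh^2}8\Big).$$
We used $h_0^2\ge h^2/2-\varepsilon^2$ and $2m/\alpha=\gamma Lm/8<\gamma nh^2/8$.

If the vote is $+1$, then $e^{-2W}=e^{-\gamma nh^2/16}$. In any case $e^{-2W}\le e^{\gamma nh^2/16}$. The expectation is thus at most $2\exp(Cn\varepsilon^2-\gamma nh^2/16)$. Finally, (3) gives $\mathcal D(\theta)\le6nh^2+6n\varepsilon^2$. ∎

**Proof of Theorem 1.** Take $c$ from Lemma 8, and define
$$G(\theta)=\int_{B^*}e^{-W(\theta,\theta')}\,\Pi(d\theta').$$
Antisymmetry of $W$ gives $\int_{B^*}Z\,d\Pi=\int G\,d\Pi$. When $\Pi(B^*)>0$, two applications of Cauchy–Schwarz give
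$$\frac1{Z(\theta)}\le\frac{G(\theta)}{\Pi(B^*)^2},\qquad \int\frac{d\Pi}Z\ge\frac{\Pi(B^*)^2}{\int_{B^*}Z\,d\Pi}=\frac{\Pi(B^*)^2}{\int G\,d\Pi}. \tag{8}$$
Consequently,
$$\int e^{c\mathcal D}\,d\widehat\Pi\le\Pi(B^*)^{-4}\Big(\int e^{c\mathcal D}G\,d\Pi\Big)^2 .$$
By Lemma 8 and Fubini,
$$\mathbb E\int e^{c\mathcal D}G\,d\Pi\le2e^{C(n\varepsilon^2+k_*+A)}\,\Pi(B)\int e^{-c\mathcal D}\,d\Pi. \tag{9}$$
Apply Markov's inequality to (9) at level $e^{-t}$, and use (6). ∎

**Proof of Corollary 2.** By Jensen's inequality, $\int\mathcal D\,d\widehat\Pi\le C(n\bar\varepsilon^2+k_*)$. Now integrate (5). ∎

**Proposition 9 (unknown $k$).** *Given a number $R_0\ge n\varepsilon^2+\log(1/\Pi(B))+A+\log m+t$, with $t\ge1$, one can construct $\widetilde\Pi$ without knowing $k$ so that, with probability at least $1-e^{-t}-2e^{-m}$,*
$$\log\int\exp\{c\mathcal D_{k/m}(P_\theta,P_0)\}\,d\widetilde\Pi\le CR_0 .$$

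*Proof.* The selection is of Lepski's type. For integers $0\le i\le\kappa m$, let $Z_i,G_i,\mathcal D^{(i)}$ correspond to $\tau=i/m$. Put $\bar Z_i=\sum_{i'\ge i}Z_{i'}$ and $N_i=\int\bar Z_i^{-1}d\Pi$. By (6), (9) and Markov's inequality, there is $C_1=C_1(\kappa)$ such that, with the stated probability,
$$\Pi(B^*)^{-2}\sum_{i\ge k}\int e^{c\mathcal D^{(i)}}G_i\,d\Pi\le e^{C_1R_0}.$$
Let $\hat\imath$ be the least $i$ with $N_i\ge e^{-C_1R_0}$, or $0$ if there is none. Set $d\widetilde\Pi\propto d\Pi/\bar Z_{\hat\imath}$.

On the above event, the second argument in (8), applied to $\bar Z_k$, gives $N_k\ge e^{-C_1R_0}$. Hence $\hat\imath\le k$ and $\bar Z_{\hat\imath}\ge Z_k$. The first inequality in (8) then gives $\int e^{c\mathcal D^{(k)}}d\widetilde\Pi\le e^{2C_1R_0}$. ∎

## 5. Lower bounds and smooth densities

**Proof of Theorem 3.** We use Le Cam's inequality: if two laws have Hellinger affinity $\rho$, the errors of any test between them sum to at least $1-\sqrt{1-\rho^2}\ge\rho^2/2$. Let $Q,Q'$ be the block laws and $V=V_\tau(Q,Q')$.

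Suppose first that $\tau\le400V$. Then (5) gives $nh^2(P,P')\le C\mathcal D_\tau(P,P')$. Even without corruption, the errors sum to at least $\frac12(1-h^2)^{2n}\ge\frac12e^{-4nh^2}$, as required.

Now suppose $V<\tau/400$, so that $k\ge1$. By Lemma 6(i), $(1-b)\nu$ and $(1+b)\nu$ are probability measures within total variation $\tau$ of $Q$ and $Q'$ respectively. Using independent maximal couplings, the adversary converts the blocks to these laws. It abandons the attempt if more than $2k$ changes are needed.

The number $N$ of changes satisfies $\mathbb E2^N\le(1+\tau)^m\le e^k$. So under each hypothesis the attempt is abandoned with probability at most $e^k2^{-2k-1}$.

The two new block laws have affinity $\int\sqrt{1-b^2}\,d\nu\ge1-V$. Their $m$-fold products therefore have $\rho^2\ge x:=e^{-4mV}\ge e^{-k/100}$. The errors sum to at least
$$1-\sqrt{1-x}-(e/4)^k .$$
For $k\ge4$ we have $(e/4)^k\le x/4$, so this is at least $x/4$. For $1\le k\le3$ it is at least $1-\sqrt{0.03}-0.68>1/8$. Since $mV\le\mathcal D_\tau(P,P')$, the theorem follows. ∎

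**Sharpness of Corollary 2.** Let $k\ge1$. If $\mathrm{TV}(Q,Q')\le k/(4m)$, then by Markov's inequality an adversary with budget $k$ can convert $Q$-blocks into $Q'$-blocks with probability at least $3/4$. The errors of any test then sum to at least $3/4$.

Recall that $\mathrm{TV}(Q,Q')\le\min\{l\,\mathrm{TV}(P,P'),\sqrt{2l}\,h(P,P')\}$. Let $K\ne0$ be smooth, compactly supported in $(0,1)^d$, and of integral zero. For small $c_0>0$, each of the following pairs has $\mathrm{TV}(Q,Q')\le k/(4m)$.

1. Bernoulli$(0)$ and Bernoulli$(k/(4n))$. Their Hellinger distance is of order $\sqrt{k/n}$.
2. The densities $1$ and $1+c_0(k/\sqrt{mn})K$. Their total variation and $L_2$ distances are of order $k/\sqrt{mn}$.
3. The densities $1$ and $1+c_0\lambda^\beta K(\cdot/\lambda)$, where $\lambda^{\beta+d}=k/n$. Their $L_2$ distance is of order $(k/n)^{(2\beta+d)/(2\beta+2d)}$.

The first two pairs show that the corruption terms in Corollary 2 are necessary.

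**Proof of Corollary 4.** The lower bound $n^{-\beta/(2\beta+d)}$ is classical and needs no corruption [20]. Pairs 2 and 3 lie in $\mathcal F$ for small $c_0$, and they give the other two terms.

For the upper bound we use two standard facts about Hölder balls. The class $\mathcal F$ has a sup-norm $\eta$-net of log-cardinality $O(\eta^{-d/\beta})$. Also, $\|p-p'\|_\infty\le C\|p-p'\|_2^{2\beta/(2\beta+d)}$ for $p,p'\in\mathcal F$.

Let $\Pi$ be uniform on such a net inside $\mathcal F$, with $\eta=n^{-\beta/(2\beta+d)}$. Since $\mathrm{KL}(P_0\|P)\le M\|p-p_0\|_\infty^2$, we have $\Pi(B)\ge e^{-n\varepsilon^2}$ for $\varepsilon=C\eta$. Take $\tau=k/m$ and $A=0$.

Put $x=\|p_\theta-p_0\|_2$, and apply (4) with $g=p_\theta-p_0$ and $\sigma^2=Mx^2$. This gives
$$x^2\le C\Big[x\Big(\sqrt{\mathcal D(\theta)/n}+\frac k{\sqrt{mn}}\Big)+x^{2\beta/(2\beta+d)}\,\frac kn\Big].$$
Hence
$$x\le C\Big[\sqrt{\mathcal D(\theta)/n}+\frac k{\sqrt{mn}}+\Big(\frac kn\Big)^{(2\beta+d)/(2\beta+2d)}\Big].$$
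By Theorem 1, $\int\mathcal D\,d\widehat\Pi\le C(n\eta^2+t)$ with probability at least $1-e^{-t}-2e^{-m}$. So $\widehat\Pi$ and its mean density attain the stated rate. ∎

## 6. Proof of Theorem 5

Constants in this section may depend on the model and the prior. After an affine change of parameter, assume $\theta_0=0$ and $I=I_d$. We index distributions by $u=\sqrt n\,\theta$.

Differentiability in quadratic mean gives $h^2(P_\theta,P_0)=\|\theta\|^2/8+o(\|\theta\|^2)$. It also gives $p_\theta-p_0=\theta^\top\dot\ell\,p_0+o(\|\theta\|)$ in $L_1$. Together with nonsingularity and the separation assumption, these imply
$$c\min(\|\theta\|,1)\le\mathrm{TV}(P_\theta,P_0)\le\sqrt2\,h(P_\theta,P_0)\le C\|\theta\| . \tag{10}$$
Since $m\tau^2\to0$, (5) yields, for large $n$,
$$\mathcal D(u)\ge c\min(\|u\|^2,n)-1. \tag{11}$$

Let $\xi=l^{-1/2}\sum_{i\le l}\dot\ell(x_i)$ be the block score. Under $Q_0$ it has mean zero and identity covariance. By the central limit theorem and constancy of the second moment, the variables $\|\xi\|^2$, $l\ge1$, are uniformly integrable. Thus:

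**(U)** If $\chi_n$ is uniformly bounded and tends to $0$ in $Q_0$-probability, then $Q_0(\chi_n^2\|\xi\|^2)\to0$.

Put $U_n=(Am)^{1/4}$, so that $A\ll U_n^2\ll m$. In Steps 1–3, $u$ and $v$ are arbitrary sequences of norm at most $U_n$, so the estimates are uniform on that ball. Write $r=1+\|u\|+\|v\|$ and $s=r/\sqrt m$. Then $s\to0$ and $\tau=o(s)$.

### Step 1: expansion of one block

We claim that
$$\Big\|\sqrt{q_u}-\sqrt{q_0}-\frac{u^\top\xi}{2\sqrt m}\sqrt{q_0}\Big\|_2=o(s). \tag{12}$$
With $\theta=u/\sqrt n$ and $\rho=1-h^2(P_\theta,P_0)$, the square of the left side equals
$$2-2\rho^l+\frac{l\|\theta\|^2}4-l\rho^{l-1}\int\theta^\top\dot\ell\,\sqrt{p_\theta p_0}.$$
The integral is $\|\theta\|^2/2+o(\|\theta\|^2)$, and $l\|\theta\|^2\le s^2\to0$. The expression is therefore $l\|\theta\|^2(\frac14+\frac14-\frac12+o(1))$, which proves (12). In particular, $q_u/q_0\to1$ in $Q_0$-probability.

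### Step 2: clipping and corruption are negligible

Take $a,b,\nu,w$ from the pair $(Q_u,Q_v)$. Put $\bar q=(q_u+q_v)/2$ and $g=(v-u)^\top\xi/(2\sqrt m)$. We have
$$a\sqrt{\bar q}=(\sqrt{q_v}-\sqrt{q_u})\,\chi,\qquad \chi=\frac{\sqrt{q_u}+\sqrt{q_v}}{\sqrt{2(q_u+q_v)}}\in[0,1],$$
and $\chi\to1$ in $Q_0$-probability. By (12) and (U), $\|a\sqrt{\bar q}-g\sqrt{q_0}\|_2=o(s)$.

Let $F=\{|a-b|>\sqrt{\tau s}\}$. Lemma 6(i) gives $\nu(F)\le2\sqrt{\tau/s}\to0$. Since $\mathrm{TV}(\nu,Q_0)\to0$, also $Q_0(F)\to0$. Using $|a-b|\le|a|$ and (U),
$$\int(a-b)^2d\nu\le\tau s+\int_Fa^2\,d\nu\le\tau s+2Q_0(g^2\mathbf 1_F)+o(s^2)=o(s^2).$$
This has two consequences, the second by Cauchy–Schwarz:
$$\|b\sqrt{\bar q}-g\sqrt{q_0}\|_2=o(s),\qquad \tau w=\int(a-b)b\,d\nu=o(s^2). \tag{13}$$

Next, $|b|\le|a|\to0$ in $Q_0$-probability. So (12) and (U) give $\|b(\sqrt{q_z}-\sqrt{q_0})\|_2=o(s)$ for $z\in\{u,v\}$. The same holds with $\bar q$ in place of $q_z$, because $\bar q$ lies between $q_u$ and $q_v$. Hence
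$$\|b\sqrt{q_z}-g\sqrt{q_0}\|_2=o(s)\qquad\text{for }z\in\{0,u,v\}. \tag{14}$$
For $z\in\{u,v\}$, equations (12) and (14) give
$$Q_zb-Q_0b=\int b(\sqrt{q_z}+\sqrt{q_0})(\sqrt{q_z}-\sqrt{q_0})=\frac{(v-u)^\top z}{2m}+o(s^2).$$
Add these two equations and use the exact identity $Q_ub+Q_vb=0$:
$$2Q_0b=\frac{\|u\|^2-\|v\|^2}{2m}+o(s^2). \tag{15}$$
That identity removes the clipping bias, which is why no upper limit on $m$ is needed.

### Step 3: expansion of $T$

Let $\bar\xi=\xi\,\mathbf 1\{\|\xi\|\le\sqrt m/U_n\}$, and put
$$S=\frac1{\sqrt m}\sum_j\big(\bar\xi(Y_j)-Q_0\bar\xi\big),\qquad \Lambda(u)=u^\top S-\tfrac12\|u\|^2 .$$
Uniform integrability gives $Q_0\|\xi-\bar\xi\|^2\to0$, so $S-\Delta_n\to0$ in $L_2$. Define $R(u,v)$ by
$$T(u,v)=\Lambda(v)-\Lambda(u)+R(u,v).$$

By (13), corruption changes $T$ by at most $2kw\le2m\tau w=o(r^2)$. By (15), $R$ therefore differs by at most a deterministic $o(r^2)$ from the centered sum of the i.i.d. variables
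$$2b(Y_j)-(v-u)^\top\bar\xi(Y_j)/\sqrt m .$$
These are bounded by 4 in absolute value. By (14), their variances sum to $o(r^2)$. Using $e^x\le1+x+Cx^2$ on a bounded interval, and Chebyshev's inequality, we obtain
$$\mathbb E\,e^{-2R(u,v)}\le e^{o(r^2)},\qquad R(u,v)\to0\ \text{ in probability for fixed }u,v. \tag{16}$$
Since $A\to\infty$, every fixed pair $(u,v)$ is eventually local, and then $W(u,v)=T(u,v)$.

### Step 4: domination

Fix $K\ge1$. Let $B$ be the Hellinger ball of radius $\varepsilon=CK/\sqrt n$, which contains $\{\|v\|\le K\}$ by (10). This choice is allowed because $l\varepsilon^2\to0$. Put $e_n(u)=\exp\{-c\min(\|u\|^2,n)\}$, with $c>0$ small.

We claim that for large $n$, all $\|v\|\le K$ and all $u$,
$$\big\|\mathbf 1\{\|S\|\le K,\ v\in B^*\}\,e^{-W(u,v)}\big\|_{L_2(\Pr)}\le C_K\,e_n(u). \tag{17}$$
For nonlocal pairs this follows from Lemma 8 and (11), since $k_*=0$. For local pairs, (10) gives $\|u\|^2\le C(A+K^2)\le U_n^2$, so Step 3 applies. On $\{\|S\|\le K\}$,
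$$-2W(u,v)\le2K\|u\|-\|u\|^2+3K^2-2R(u,v),$$
and (16) gives (17).

### Step 5: integration

Let $\lambda_n$ be the image of $n^{d/2}\Pi/\pi(0)$ under $\theta\mapsto\sqrt n\,\theta$. Its total mass is $O(n^{d/2})$. On a ball of radius $c\sqrt n$ it has a density bounded by 2, and this density tends to 1 uniformly on compact sets. Therefore
$$\lim_{M\to\infty}\limsup_n\int_{\|u\|>M}e_n\,d\lambda_n=0. \tag{18}$$
On $\{\|S\|\le K\}$ we have $e^{\Lambda}\le C_Ke_n$. Since $S$ is tight, it follows that
$$\int e^{\Lambda}\,d|\lambda_n-\mathrm{Leb}|\to0\quad\text{in probability}. \tag{19}$$

We use the following principle twice. Suppose $F_n(u)\to0$ in probability for each fixed $u$. Suppose also that there are events $\Omega_n$, with $\liminf\Pr(\Omega_n)$ as close to 1 as desired, such that $\|\mathbf 1_{\Omega_n}F_n(u)\|_{L_2}\le Ce_n(u)$ for all $u$. Then $\int|F_n|\,d\lambda_n\to0$ in probability. Indeed, the $L_2$ bound gives $\mathbb E\,\mathbf 1_{\Omega_n}|F_n(u)|\to0$ for each $u$. Bounded convergence handles $\|u\|\le M$, and (18) handles the rest.

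Let $Z_n(u)=\int e^{W(u,v)}\lambda_n(dv)$, and let $\varphi$ be the standard normal density. Fix $u$, and apply the principle to
$$v\mapsto e^{W(u,v)}-e^{\Lambda(v)-\Lambda(u)}.$$
Pointwise convergence follows from Step 3. For domination, take $K\ge\|u\|$ and $\Omega_n=\{\|S\|\le K,\ u\in B^*\}$, and use (6), (17) and $W(u,v)=-W(v,u)$. With (19), we get $Z_n(u)-1/\varphi(u-S)\to0$ in probability. Since $1/\varphi$ is bounded away from zero,
$$F_n(u):=\frac1{Z_n(u)}-\varphi(u-S)\to0\quad\text{in probability}.$$

To dominate this $F_n$, let $B_1^*$ be the set of typical points in the unit ball. As in (6), $\lambda_n(B_1^*)\ge c$ with probability tending to 1. On that event, Cauchy–Schwarz gives
$$\frac1{Z_n(u)}\le C\int_{B_1^*}e^{-W(u,v)}\lambda_n(dv).$$
Intersect the event with $\{\|S\|\le K\}$. Minkowski's inequality and (17) then give the required $L_2$ bound. Hence $\int|F_n|\,d\lambda_n\to0$ in probability.

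By (19), the difference between $\lambda_n(du)/Z_n(u)$ and $N(S,I_d)$ tends to zero in total variation, in probability. The total mass of the first measure thus tends to 1, and its normalization is $\widehat\Pi$ in the coordinate $u$. Since $S-\Delta_n\to0$, this proves (a).

### The converse

Pass to a subsequence on which $k\ge c_0\sqrt m$. Suppose a procedure $\widetilde\Pi$ satisfies (2) against all adversaries. By (10), we can fix a small $u\ne0$ such that
$$\mathrm{TV}(Q_u,Q_0)\le C\|u\|/\sqrt m\le k/(2m).$$
Let $H=\{v:u^\top v>0\}$.

By maximal coupling, an adversary can convert the $Q_0$-blocks into $Q_u$-blocks. It stays within budget with probability tending to 1, by Chebyshev's inequality and $k\to\infty$. Under this attack, (2) gives $\mathbb E\,\widetilde\Pi(H)\to1/2$, because the uncorrupted $\Delta_n$ converges in law to $N(0,I_d)$.

Statement (2) also holds when there is no corruption. By local asymptotic normality and Le Cam's first and third lemmas [21, Chapters 6–7], $Q_u^{\otimes m}$ is contiguous to $Q_0^{\otimes m}$, and under it $\Delta_n$ converges in law to $N(u,I_d)$. So for data drawn from $Q_u^{\otimes m}$,
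$$\mathbb E\,\widetilde\Pi(H)\to\Phi(\|u\|/\sqrt2)>1/2,$$
where $\Phi$ is the standard normal distribution function. The laws of the procedure's input in the two situations differ by $o(1)$ in total variation. This is a contradiction, and (b) follows. ∎
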